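\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title{Random Unitary Representations of Surface Groups:\\
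A short proof of the asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magee proved that the expected trace of a fixed element of a surface
group of genus $g\geq2$, in a representation into $\SU(n)$ drawn from
the Atiyah-Bott-Goldman measure, has an asymptotic expansion in powers
of $1/n$ with rational coefficients. We give a short proof of this
theorem. Its main difficulty is to bound, uniformly over the
irreducible representations $\rho$ of $\SU(n)$, the Haar integral of
the trace of a word $w$ against the character of $\rho$ evaluated at
the surface relator. We obtain the bound
$n^{2|w|+1}(\dim\rho)^{1-2g}$ from Schur's lemma and the fact that a
block of an isometry has norm at most one.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $g\geq2$, and let $\F_{2g}$ be the free group with basis
$a_{1},b_{1},\ldots,a_{g},b_{g}$. The fundamental group $\Gamma_{g}$ of
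the closed orientable surface of genus $g$ is the quotient of $\F_{2g}$
by the single relator
\[
R_{g}\eqdf[a_{1},b_{1}]\cdots[a_{g},b_{g}].
\]
For $n\geq2$, the conjugacy classes of irreducible representations
$\phi:\Gamma_{g}\to\SU(n)$ form a smooth manifold $\M_{g,n}$. It carries
the symplectic form of Atiyah and Bott \cite{AB} and Goldman
\cite{Goldman}, whose volume measure $\Vol$ is finite. Each
$\gamma\in\Gamma_{g}$ defines a function
$\tr_{\gamma}([\phi])\eqdf\tr(\phi(\gamma))$ on $\M_{g,n}$, of modulus at
most $n$, with mean
\[
\E_{g,n}[\tr_{\gamma}]\eqdf\frac{1}{\Vol(\M_{g,n})}
\int_{\M_{g,n}}\tr_{\gamma}\,d\Vol.
\]
The purpose of this paper is to give a short proof of the following
theorem of Magee \cite[Thm.~1.1]{MageeI}.

\begin{thm}\label{thm:main}
Let $g\geq2$ and $\gamma\in\Gamma_{g}$. There exist
$a_{j}(\gamma)\in\Q$, $j\geq-1$, such that for every $M\in\N$,
\[
\E_{g,n}[\tr_{\gamma}]=\sum_{j=-1}^{M-1}\frac{a_{j}(\gamma)}{n^{j}}
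+O(n^{-M})\qquad\text{as }n\to\infty.
\]
\end{thm}

As in \cite{MageeI}, the starting point is a character expansion that
comes from a theorem of Sengupta \cite{Sengupta}. Let $\widehat{\SU(n)}$
be the unitary dual of $\SU(n)$, and write $D_{\rho}$ and $\chi_{\rho}$
for the dimension and character of $\rho\in\widehat{\SU(n)}$. For
$w\in\F_{2g}$ and $x\in\SU(n)^{2g}$, let $w(x)$ be the value of $w$ when
the generators are sent to the components of $x$. Put
\[
\I(w,\rho)\eqdf\int_{\SU(n)^{2g}}\tr(w(x))\,\chi_{\rho}(R_{g}(x))\,dx,
\qquad
\zeta(s;n)\eqdf\sum_{\rho\in\widehat{\SU(n)}}D_{\rho}^{-s}.
\]
(In \cite{MageeI} the character is conjugated, which replaces $\rho$ by
its dual.)

\begin{prop}\label{prop:fourier}
If $n\geq8$ and $w\in\F_{2g}$ maps to $\gamma\in\Gamma_{g}$, then
\begin{equation}\label{eq:fourier}
\zeta(2g-2;n)\,\E_{g,n}[\tr_{\gamma}]
=\sum_{\rho\in\widehat{\SU(n)}}D_{\rho}\,\I(w,\rho),
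\end{equation}
and the series on both sides converge absolutely.
\end{prop}

Both the convergence and the large $n$ analysis of (\ref{eq:fourier})
require a bound on $\I(w,\rho)$ that holds however large $D_{\rho}$ is
compared with $n$. This is the hard part of \cite{MageeI}, and it is the
part that we replace.

\begin{thm}\label{thm:single}
For all $n\geq2$, $w\in\F_{2g}$ and $\rho\in\widehat{\SU(n)}$,
\[
|\I(w,\rho)|\leq n^{2|w|+1}D_{\rho}^{1-2g}.
\]
Moreover $\I(\id,\rho)=nD_{\rho}^{1-2g}$.
\end{thm}

The idea is as follows. Two applications of Schur orthogonality give the
classical formula $\iint\rho([a,b])\,da\,db=D_{\rho}^{-2}\,\Id$.
Expanding $\tr(w(x))$ in matrix entries inserts weights $f(a)f'(b)$ into
this integral, where $f$ and $f'$ are entries of tensor representations,
of dimensions $m$ and $m'$ say. The same calculation still works, and
$\Id$ is replaced by a sum of at most $mm'$ matrices of norm at most
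one. We never need to know what these matrices are.

With Theorem \ref{thm:single} in hand, the tail of (\ref{eq:fourier}) is
controlled by the tail of $\zeta(2;n)$. In \S\S\ref{subsec:families} we
define, for $B\in\N$ and $n>2B$, a set
$\Omega(B;n)\subset\widehat{\SU(n)}$ whose size is finite and depends
only on $B$.

\begin{thm}\label{thm:tail}
For $B\in\N$, $n\geq\max(8,2B+1)$ and $w\in\F_{2g}$,
\[
\sum_{\rho\notin\Omega(B;n)}D_{\rho}\,|\I(w,\rho)|
\leq e^{15}\,n^{2|w|+1}\left(\frac{B}{n}\right)^{\log B}.
\]
\end{thm}

For large $n$ the contribution of $\Omega(B;n)$ itself is a rational
function of $n$ (Proposition \ref{prop:rational}), and Theorem
\ref{thm:main} follows on taking $B$ large.

Beyond textbook representation theory, we assume two results: the
Weingarten formula, used only in degrees independent of $n$, and
Sengupta's theorem, which concerns a fixed $n$. Both are stated in
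\S\ref{sec:background}, and both are also assumed in \cite{MageeI}. No
result of \cite{MageeI} is used.

\subsection{Related works I: Earlier bounds for the tail}

Magee's estimate for $\I(w,\rho)$ \cite[\S4]{MageeI} follows the method
that he and Puder developed for symmetric groups \cite{MPcovers}. He
first integrates over double cosets of a large unitary subgroup, using
Gelfand-Tsetlin bases. He then transfers the remaining integral to a
tensor power of $\C^{n}$ by Schur-Weyl duality and estimates it by the
Weingarten calculus in unbounded degree. The result involves counts of
skew tableaux, which are bounded in \cite[\S5]{MageeI}. His final bound
has a smaller power of $n$ than Theorem \ref{thm:single}, namely
$n^{|w|}$, but it has an extra factor that grows with the highest weight
of $\rho$. The power of $n$ is immaterial for Theorem \ref{thm:main}.
Our \S\ref{sec:single} takes the place of all these steps.

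The closest work to ours is that of Dahlqvist \cite[\S3]{Dahlqvist}, who
found a second way to truncate the character expansion, valid also for
the Yang-Mills measure. It starts from Pieri's rule and relies on an
exact formula of L\'evy \cite{Levy}, of which \cite{Dahlqvist} contains
another proof. In that formula the loop is put in general position on
the surface, highest weights are assigned to the complementary regions,
and each crossing contributes an explicitly computed local factor. This
gives much more information than an upper bound. Our argument shows that
for Theorem \ref{thm:main} one can dispense with the loop diagram, the
local factors, and any rule for decomposing tensor products. Indeed
Lemmas \ref{lem:schur} and \ref{lem:handle} hold for every compact
group.

The vanishing of $a_{-1}(\gamma)$ for $\gamma\neq\id$ is a separate
theorem \cite{MageeII} that we do not address.

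\subsection{Related works II: Sources of the other ingredients}

The overall plan (expand in characters, discard a tail, and prove that
the rest is rational) is Magee's, as is the passage from $\SU(n)$ to
$\U(n)$. Our $\Omega(B;n)$ is a variant of his set of the same name. The
formula for $\I(\id,\rho)$ goes back to Frobenius \cite{Frobenius}, and
the resulting expression for $\Vol(\M_{g,n})$ to Witten \cite{Witten}.

The identity in Lemma \ref{lem:schur} is the standard expression for the
integral of three matrix coefficients in terms of Clebsch-Gordan
coefficients. It also underlies spin network calculations such as those
in \cite[\S2.5]{Witten} and \cite{Dahlqvist}. What we add is the
observation that, in block form, it reduces Theorem \ref{thm:single} to
submultiplicativity of the operator norm.

Lemma \ref{lem:character} is classical and follows for example from
Koike's formula \cite{Koike}. Lemma \ref{lem:words} is well known for
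$\U(n)$; see \cite[Prop.~1.1]{MPunitary}. The method of
\S\S\ref{subsec:dimension}, which applies the AM-GM inequality to Weyl's
dimension formula, is due to Guralnick, Larsen and Manack \cite{GLM}.
Bounding a tail of $\zeta(s;n)$ by lowering $s$ is a device used by
Lemoine \cite{Lemoine}. We include proofs of all these facts.

\subsubsection*{Notation}

We set $\N\eqdf\{1,2,\ldots\}$, $[n]\eqdf\{1,\ldots,n\}$ and
$[a,b]\eqdf aba^{-1}b^{-1}$. The reduced length of $w\in\F_{2g}$ is
$|w|$. Logarithms are natural, $\|\cdot\|$ is the operator norm, and
integrals over compact groups use the Haar probability measure. A
function of $n$ is \emph{eventually rational} if for all large $n$ it
agrees with a fixed ratio of polynomials with coefficients in $\Q$.
Implied constants may depend on $g$, $w$, $B$ and $M$, but not on $n$.

\section{Background}\label{sec:background}

\subsection{Representation theory of \texorpdfstring{$\SU(n)$}{SU(n)}}

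The following facts can be found in
\cite[Thm.~6.3, \S15.3, eq.~(A.6)]{FH}. The irreducible representations
of $\SU(n)$ are indexed by the Young diagrams with fewer than $n$ rows.
We record such a diagram by the numbers $c_{k}=c_{k}(\rho)$ of its
columns of height $k$, so $(c_{1},\ldots,c_{n-1})$ runs over all tuples
of non-negative integers. In these coordinates Weyl's dimension formula
is
\begin{equation}\label{eq:weyl}
D_{\rho}=\prod_{1\leq i<j\leq n}
\frac{(1+c_{i})+(1+c_{i+1})+\cdots+(1+c_{j-1})}{j-i}.
\end{equation}

For $u\in\SU(n)$, let $e_{k}(u)$ be the $k$th elementary symmetric
function of the eigenvalues of $u$, with $e_{0}=1$ and with $e_{k}=0$ if
$k<0$ or $k>n$. If the diagram of $\rho$ has column heights
$h_{1}\geq\cdots\geq h_{L}$, the dual Jacobi-Trudi identity is
\begin{equation}\label{eq:JT}
\chi_{\rho}(u)=\det\big(e_{h_{i}-i+j}(u)\big)_{i,j\in[L]}.
\end{equation}

\subsection{The Weingarten formula}

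We need only the following form of the formula of Collins and \'Sniady
\cite[Cor.~2.4]{CS}.

\begin{thm}[Collins-\'Sniady]\label{thm:weingarten}
For each $k\in\N$ there are rational functions $\Wg_{\pi}$ over $\Q$,
indexed by $\pi\in S_{k}$, such that for $n\geq k$ and any indices in
$[n]$,
\[
\int_{\U(n)}\prod_{l=1}^{k}u_{i_{l}j_{l}}\overline{u_{i'_{l}j'_{l}}}\,du
=\sum_{\alpha,\beta\in S_{k}}\Wg_{\beta\alpha^{-1}}(n)
\prod_{l=1}^{k}\delta_{i_{l},i'_{\alpha(l)}}\delta_{j_{l},j'_{\beta(l)}}.
\]
\end{thm}

\subsection{The Atiyah-Bott-Goldman measure}

The heat kernel of $\SU(n)$ at time $t>0$ is the real-valued function
\begin{equation}\label{eq:heat}
Q_{t}=\sum_{\rho\in\widehat{\SU(n)}}e^{-tC(\rho)/2}D_{\rho}\chi_{\rho},
\end{equation}
where $C(\rho)\geq0$ is the Casimir eigenvalue and the series converges
uniformly. The symplectic volume enters this paper only through the next
result, which is \cite[Thm.~1]{Sengupta}.

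\begin{thm}[Sengupta]\label{thm:sengupta}
For $g,n\geq2$ there is a constant $\kappa_{g,n}>0$ with the following
property. If $f:\SU(n)^{2g}\to\C$ is continuous and invariant under
simultaneous conjugation, and so descends to a function $\tilde{f}$ on
$\M_{g,n}$, then
\[
\lim_{t\downarrow0}\int_{\SU(n)^{2g}}f(x)\,Q_{t}(R_{g}(x))\,dx
=\kappa_{g,n}\int_{\M_{g,n}}\tilde{f}\,d\Vol.
\]
\end{thm}

The value of $\kappa_{g,n}$ depends on the scaling of the symplectic
form and will cancel.

\section{Rational families of representations}

\subsection{The families and their characters}\label{subsec:families}

For $B\in\N$ and $n>2B$ define
\[
\Omega(B;n)\eqdf\big\{\,\rho\in\widehat{\SU(n)}\,:\,
c_{k}(\rho)\leq B\text{ for all }k,\ \
c_{k}(\rho)=0\text{ for }B<k<n-B\,\big\}.
\]
The map $\rho\mapsto(c_{1},\ldots,c_{B},c_{n-B},\ldots,c_{n-1})$ is a
bijection from $\Omega(B;n)$ to $\{0,\ldots,B\}^{2B}$, a set that does
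not depend on $n$. Let $\rho_{n}^{\mathbf{c}}\in\Omega(B;n)$ be the
representation corresponding to $\mathbf{c}\in\{0,\ldots,B\}^{2B}$.

\begin{lem}\label{lem:character}
For fixed $\mathbf{c}$ and all $n>2B$, the character of
$\rho_{n}^{\mathbf{c}}$ at $u\in\SU(n)$ is given by a polynomial over
$\Q$, independent of $n$, in finitely many of the traces $\tr(u^{j})$,
$j\in\Z$.
\end{lem}

\begin{proof}
The size $L$ of the determinant (\ref{eq:JT}) is independent of $n$, and
for each $i\in[L]$ one of $h_{i}$ and $n-h_{i}$ is independent of $n$.
Since $\det u=1$, we have $e_{n-k}(u)=e_{k}(u^{-1})$ for all $k\in\Z$.
Hence each entry of the determinant is $e_{k}(u)$ or $e_{k}(u^{-1})$
with $k$ independent of $n$. Newton's identities express these entries
as polynomials of the required kind.
\end{proof}

For instance, the column heights $n-1$ and $1$ give the adjoint
character $e_{n-1}e_{1}-e_{n}e_{0}=\tr(u^{-1})\tr(u)-1$.

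\subsection{Rationality of their contribution}

If $w=y_{1}\cdots y_{\ell}$ with $\ell\geq1$, each $y_{j}$ being a
generator or the inverse of one, then
\begin{equation}\label{eq:expand}
\tr(w(x))=\sum_{i_{1},\ldots,i_{\ell}\in[n]}
y_{1}(x)_{i_{1}i_{2}}\,y_{2}(x)_{i_{2}i_{3}}\cdots
y_{\ell}(x)_{i_{\ell}i_{1}}.
\end{equation}
Since $(u^{-1})_{ij}=\overline{u_{ji}}$ for unitary $u$, each factor is
an entry of a component of $x$, or the conjugate of such an entry.

\begin{lem}\label{lem:words}
For fixed $w_{1},\ldots,w_{r}\in\F_{2g}$, the integral
$\int_{\SU(n)^{2g}}\tr(w_{1}(x))\cdots\tr(w_{r}(x))\,dx$ is eventually
rational.
\end{lem}

\begin{proof}
First consider a monomial in $k$ entries of a matrix $u$ and $k'$
conjugated entries. If $0<|k-k'|<n$, its integral over $\SU(n)$ is zero,
by the substitution $u\mapsto e^{2\pi i/n}u$. If $k=k'$, the monomial is
unchanged when $u$ is multiplied by a unit scalar. Its integrals over
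$\SU(n)$ and $\U(n)$ then agree, because the surjective homomorphism
$\U(1)\times\SU(n)\to\U(n)$, $(z,u)\mapsto zu$, carries Haar measure to
Haar measure.

A trivial word contributes a factor $n$, so assume that no $w_{j}$ is
trivial. Let $N=\sum_{j}|w_{j}|$ and $n>N$. Expanding each trace by
(\ref{eq:expand}) gives a sum of monomials indexed by the maps
$[N]\to[n]$. The integral of each monomial is a product of $2g$
integrals of the type just considered. By Theorem \ref{thm:weingarten},
it is the value at $n$ of a rational function over $\Q$ that depends
only on the partition of $[N]$ into fibers of the map. There are
finitely many partitions, and one with $b$ blocks arises from exactly
$n(n-1)\cdots(n-b+1)$ maps.
\end{proof}

\begin{prop}\label{prop:rational}
For fixed $B\in\N$ and $w\in\F_{2g}$, the function
\[
F_{B,w}(n)\eqdf\sum_{\rho\in\Omega(B;n)}D_{\rho}\,\I(w,\rho)
\]
is eventually rational.
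\end{prop}

\begin{proof}
It suffices to treat $\rho=\rho_{n}^{\mathbf{c}}$ for one $\mathbf{c}$.
Lemma \ref{lem:character} with $u=\Id$ shows that $D_{\rho}$ is a
polynomial in $n$ over $\Q$. With $u=R_{g}(x)$, it shows that
$\I(w,\rho)$ is a fixed $\Q$-linear combination of integrals as in Lemma
\ref{lem:words}, the words being $w$ and powers of $R_{g}$.
\end{proof}

\section{The contribution from a single representation}\label{sec:single}

In this section we prove Theorem \ref{thm:single}. Let $G$ be a compact
group and $\rho:G\to\U(D)$ an irreducible representation. Call
$f:G\to\C$ an \emph{entry of dimension $m$} if $f(h)=\sigma(h)_{ij}$ for
some continuous homomorphism $\sigma:G\to\U(m)$, not necessarily
irreducible, and some $i,j\in[m]$.

\subsection{Schur orthogonality with a weight}

\begin{lem}\label{lem:schur}
Let $f$ be an entry of dimension $m$. There are an integer
$0\leq r\leq m$ and $D\times D$ matrices
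$X_{1},Y_{1},\ldots,X_{r},Y_{r}$ of norm at most $1$ such that for all
$p,q,s,t\in[D]$,
\begin{equation}\label{eq:schur}
\int_{G}f(h)\,\rho(h)_{pq}\,\rho(h^{-1})_{st}\,dh
=\frac{1}{D}\sum_{k=1}^{r}(X_{k})_{pt}(Y_{k})_{sq}.
\end{equation}
For $f=1$ one can take $r=1$ and $X_{1}=Y_{1}=\Id$.
\end{lem}

\begin{proof}
Write $f(h)=\sigma(h)_{ij}$. Split $\sigma\otimes\rho$ into an
orthogonal sum of irreducible representations, and let
$U_{1},\ldots,U_{r}:\C^{D}\to\C^{m}\otimes\C^{D}$ be isometric
intertwiners onto those summands that are isomorphic to $\rho$.
Comparing dimensions gives $rD\leq mD$, so $r\leq m$.

Give the space of linear maps $Z:\C^{D}\to\C^{m}\otimes\C^{D}$ the
Hilbert-Schmidt inner product. The group $G$ acts unitarily on it by
$Z\mapsto(\sigma(h)\otimes\rho(h))Z\rho(h^{-1})$, and the average of
this action is the orthogonal projection onto the intertwiners. By
Schur's lemma the $U_{k}$ span the intertwiners, and
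$\tr(U_{k}^{*}U_{l})=D\delta_{kl}$. Therefore
\[
\int_{G}(\sigma(h)\otimes\rho(h))\,Z\,\rho(h^{-1})\,dh
=\frac{1}{D}\sum_{k=1}^{r}\tr(U_{k}^{*}Z)\,U_{k}.
\]
Rows of these matrices are indexed by $[m]\times[D]$ and columns by
$[D]$. Let $Z$ have a $1$ in row $(j,q)$ and column $s$, and zeros
elsewhere. Reading off the entry in row $(i,p)$ and column $t$ gives
\[
\int_{G}\sigma(h)_{ij}\,\rho(h)_{pq}\,\rho(h^{-1})_{st}\,dh
=\frac{1}{D}\sum_{k=1}^{r}(U_{k})_{(i,p),t}\,
\overline{(U_{k})_{(j,q),s}}.
\]
View $U_{k}$ as a column of $m$ blocks of size $D\times D$. Then
(\ref{eq:schur}) holds with $X_{k}$ the $i$th block and $Y_{k}$ the
adjoint of the $j$th block. These have norm at most $1$ because $U_{k}$
is an isometry. For $f=1$, take $\sigma$ trivial of dimension one and
$U_{1}=\Id$.
\end{proof}

\subsection{Integrating over one commutator}

\begin{lem}\label{lem:handle}
Let $f$ and $f'$ be entries of dimensions $m$ and $m'$, and put
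\[
T(f,f')\eqdf\int_{G}\int_{G}f(a)f'(b)\,\rho([a,b])\,da\,db.
\]
Then $\|T(f,f')\|\leq mm'D^{-2}$. Also $T(1,1)=D^{-2}\,\Id$.
\end{lem}

\begin{proof}
We have
\[
\rho([a,b])_{pv}=\sum_{q,s,t\in[D]}
\rho(a)_{pq}\,\rho(b)_{qs}\,\rho(a^{-1})_{st}\,\rho(b^{-1})_{tv}.
\]
Apply Lemma \ref{lem:schur} to the integral in $a$ and to the integral
in $b$, using primes for the data attached to $f'$. This gives
\[
T(f,f')_{pv}=\frac{1}{D^{2}}\sum_{k=1}^{r}\sum_{l=1}^{r'}
\sum_{q,s,t\in[D]}(X_{k})_{pt}(Y_{k})_{sq}\,(X'_{l})_{qv}(Y'_{l})_{ts},
\]
that is,
\[
T(f,f')=\frac{1}{D^{2}}\sum_{k=1}^{r}\sum_{l=1}^{r'}
X_{k}\,Y'_{l}\,Y_{k}\,X'_{l}.
\]
There are at most $mm'$ summands, each of norm at most $1$. When
$f=f'=1$ the only summand is $\Id$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}

Take $G=\SU(n)$ and $D=D_{\rho}$, and write $x=(x_{1},\ldots,x_{2g})$.
Let $f_{1},\ldots,f_{2g}$ be entries of dimensions
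$m_{1},\ldots,m_{2g}$. The commutators in $R_{g}$ involve disjoint pairs
of variables, so
\begin{equation}\label{eq:factor}
\int_{\SU(n)^{2g}}f_{1}(x_{1})\cdots f_{2g}(x_{2g})\,
\chi_{\rho}(R_{g}(x))\,dx
=\tr\big(T(f_{1},f_{2})\cdots T(f_{2g-1},f_{2g})\big).
\end{equation}
A $D\times D$ matrix $T$ satisfies $|\tr(T)|\leq D\|T\|$. Hence by Lemma
\ref{lem:handle}, (\ref{eq:factor}) has modulus at most
$m_{1}\cdots m_{2g}D^{1-2g}$. It equals $D^{1-2g}$ when every $f_{j}=1$,
which gives $\I(\id,\rho)=nD^{1-2g}$ and settles the case $w=\id$.

Now let $w\neq\id$, and let $\ell_{j}$ be the number of letters of the
reduced word $w$ that are equal to the $j$th generator or its inverse.
By (\ref{eq:expand}), $\tr(w(x))$ is a sum of $n^{|w|}$ products
$f_{1}(x_{1})\cdots f_{2g}(x_{2g})$ in which $f_{j}(u)$ is a product of
$\ell_{j}$ entries of $u$ or $\bar{u}$. Such an $f_{j}$ is a matrix
entry of a tensor product of $\ell_{j}$ representations, each of them
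$u\mapsto u$ or $u\mapsto\bar{u}$. So it is an entry of dimension
$m_{j}=n^{\ell_{j}}$, and $m_{1}\cdots m_{2g}=n^{|w|}$. Summing over the
products gives $|\I(w,\rho)|\leq n^{2|w|}D^{1-2g}$. \qed

\section{The total contribution from large representations}

\subsection{Dimension estimates}\label{subsec:dimension}

\begin{lem}\label{lem:dimension}
Let $n\geq8$.
\begin{enumerate}
\item We have $\zeta(1;n)\leq e^{15}$.
\item If $n>2B$ and $\rho\notin\Omega(B;n)$, then
$D_{\rho}\geq(n/B)^{\log B}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each factor of (\ref{eq:weyl}) is an arithmetic mean. Replacing it by
the geometric mean gives a lower bound for $D_{\rho}$ in which $1+c_{k}$
has exponent
\[
\sum_{i=1}^{k}\sum_{j=k+1}^{n}\frac{1}{j-i}
\geq\sum_{i=1}^{k}\log\frac{n+1-i}{k+1-i}=\log\binom{n}{k}.
\]
Thus
\begin{equation}\label{eq:dim-lower}
D_{\rho}\geq\prod_{k=1}^{n-1}(1+c_{k})^{v_{k}},
\qquad v_{k}\eqdf\log\binom{n}{k}\geq\log n>2.
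\end{equation}

\emph{Part 1.} For $v\geq2$ we have
\[
\sum_{c\geq0}(1+c)^{-v}\leq1+2^{-v}+\int_{2}^{\infty}y^{-v}\,dy
\leq1+3\cdot2^{-v}.
\]
For $k\leq n/2$, the bound $\binom{n}{k}\geq(n/k)^{k}\geq2^{k}$ gives
$v_{n-k}=v_{k}\geq k/2$. Summing the reciprocal of (\ref{eq:dim-lower})
over all $(c_{1},\ldots,c_{n-1})$ therefore yields
\[
\zeta(1;n)\leq\prod_{k=1}^{n-1}\big(1+3\cdot2^{-v_{k}}\big)
\leq\exp\Big(6\sum_{k\geq1}2^{-k/2}\Big)\leq e^{15}.
\]

\emph{Part 2.} We keep a single factor of (\ref{eq:dim-lower}). If some
$c_{k}>B$, then $D_{\rho}\geq B^{\log n}=n^{\log B}$. Otherwise
$c_{k}\geq1$ for some $k$ with $B<k<n-B$. In that case
$\binom{n}{k}\geq\binom{n}{B}\geq(n/B)^{B}$, and so
\[
D_{\rho}\geq2^{B\log(n/B)}\geq B^{\log(n/B)}=(n/B)^{\log B}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:tail} and Proposition \ref{prop:fourier}}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
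Since $g\geq2$, Theorem \ref{thm:single} gives
\begin{equation}\label{eq:term}
D_{\rho}\,|\I(w,\rho)|\leq n^{2|w|+1}D_{\rho}^{-2}.
\end{equation}
For $\rho\notin\Omega(B;n)$, Part 2 of Lemma \ref{lem:dimension} gives
$D_{\rho}^{-2}\leq(B/n)^{\log B}D_{\rho}^{-1}$. Now sum over $\rho$
using Part 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
Both series converge absolutely by (\ref{eq:term}) and Part 1 of Lemma
\ref{lem:dimension}. Apply Theorem \ref{thm:sengupta} to
$f(x)=\tr(w(x))$ and integrate (\ref{eq:heat}) term by term. Dominated
convergence gives
\[
\kappa_{g,n}\int_{\M_{g,n}}\tr_{\gamma}\,d\Vol
=\lim_{t\downarrow0}\sum_{\rho}e^{-tC(\rho)/2}D_{\rho}\,\I(w,\rho)
=\sum_{\rho}D_{\rho}\,\I(w,\rho).
\]
Taking $w=\id$ and using the last statement of Theorem \ref{thm:single}
shows that $\kappa_{g,n}\Vol(\M_{g,n})=\zeta(2g-2;n)$. Substituting this
in the display gives (\ref{eq:fourier}).
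\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $w\in\F_{2g}$ mapping to $\gamma$. Given $M\in\N$, fix $B\in\N$
with $\log B\geq M+2|w|+1$. Apply Proposition \ref{prop:fourier} and
Theorem \ref{thm:tail}, first to $w$ and then to the trivial word. As
$n\to\infty$ we obtain
\begin{align}
\zeta(2g-2;n)\,\E_{g,n}[\tr_{\gamma}] & =F_{B,w}(n)+O(n^{-M}),
\label{eq:numerator}\\
\zeta(2g-2;n) & =H(n)+O(n^{-M-1}),\label{eq:denominator}
\end{align}
where $H(n)\eqdf F_{B,\id}(n)/n$. Because
$|\E_{g,n}[\tr_{\gamma}]|\leq n$, inserting (\ref{eq:denominator}) in
(\ref{eq:numerator}) gives
\[
H(n)\,\E_{g,n}[\tr_{\gamma}]=F_{B,w}(n)+O(n^{-M}).
\]
The trivial representation shows that $\zeta(2g-2;n)\geq1$, so
$H(n)\geq\frac{1}{2}$ for large $n$. Therefore
\[
\E_{g,n}[\tr_{\gamma}]=\frac{F_{B,w}(n)}{H(n)}+O(n^{-M}).
\]

By Proposition \ref{prop:rational} the quotient is eventually rational,
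and it is $O(n)$ since the left hand side is. Its Laurent series at
infinity thus has rational coefficients and contains no power of $n$
above the first. Truncating this series gives the expansion in Theorem
\ref{thm:main} for the given $M$. Finally, a linear combination of
$n,1,\ldots,n^{-(M-1)}$ that is $O(n^{-M})$ must be zero. So the
coefficients are determined by the sequence $\E_{g,n}[\tr_{\gamma}]$,
and do not depend on $M$, $B$ or $w$. \qed

\end{document}
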